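\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\den}{\operatorname{den}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title[Elliptic Surfaces with Everywhere Good Reduction]
{Properly Elliptic Surfaces with Everywhere Good Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, up to isomorphism over $\bar\Q$, only finitely many minimal
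surfaces of Kodaira dimension one without $(-2)$-curves have a smooth
projective model over $\Z$. This is a finiteness theorem of Shafarevich type
for surfaces whose cohomology is entirely algebraic. It includes the simply
connected Dolgachev surfaces, which have neither a period map nor an \'etale
cover that could supply one. The proof uses the arithmetic of the multiple
fibres and a form of Runge's method.
\end{abstract}
\maketitle

\section*{Introduction}

Throughout the paper $\cY$ is a connected smooth projective scheme of relative
dimension 2 over $\Z$, and $Y=\cY\otimes\Q$. We call such a $Y$ a
\emph{surface with everywhere good reduction}. Minimality, irreducibility and
Kodaira dimension always refer to $Y_{\bar\Q}$.

We shall prove the following statement.

\begin{Thm}\label{T0.1}
Up to isomorphism over $\bar\Q$, there are only finitely many minimal surfaces
of Kodaira dimension $1$ which have everywhere good reduction and contain no
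smooth rational curve of self-intersection $-2$.
\end{Thm}

The last condition says that all fibres of the elliptic fibration are
irreducible. It holds on a dense open subset of the moduli space. The Jacobian
fibration of $Y$ is a rational elliptic surface, and we obtain at once:

\begin{Cor}
The Jacobians of the minimal surfaces of Kodaira dimension $1$ with everywhere
good reduction are not Zariski dense in the moduli space of rational elliptic
surfaces.
\end{Cor}

Fontaine \cite{Fo2} and Abrashkin \cite{Ab2} showed that everywhere good
reduction forces
\begin{equation}\label{E0.1}
h^1(Y_{\CC})=0,\qquad h^2(Y_{\CC})=h^{1,1}(Y_{\CC}),
\end{equation}
and Abrashkin \cite{Ab3} extended the second equality to varieties with bad
semi-stable reduction at 3 only. For surfaces this is all that rational
cohomology can tell, and the question remains which surfaces with $p_g=q=0$
actually occur over $\Z$. Rational surfaces occur in abundance. Schr\"oer
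\cite{Sch} excluded Enriques surfaces, and Bernasconi, Martin and Patakfalvi
\cite{BMP} gave a partial classification of smooth models over $\Z$. The case
of positive Kodaira dimension is open, cf.\ \cite{Pay}.

The usual proofs of finiteness statements of Shafarevich type rest on a period
map, for the surface or for a variety attached to it, or on the unit equation.
Neither tool is at hand for the ten-dimensional family of simply connected
elliptic surfaces with one double and one triple fibre. Over function fields
the corresponding hyperbolicity was proved by Oguiso and Viehweg \cite{OV}, by
methods which have no arithmetic counterpart.

Theorem \ref{T0.1} falls short of what we expect, namely that no surface of
Kodaira dimension 1 has everywhere good reduction. Our constants are not
explicit, so we do not show that the finite set is empty. Surfaces with
reducible fibres are not treated.

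The paper is arranged as follows.

In Section \ref{S1} we extend the elliptic fibration over $\Z$ and study its
multiple fibres. As in \cite{Sch}, the starting point is that the Picard scheme
is constant. The normal bundle of a multiple fibre is a torsion point whose
order does not drop modulo any prime. This determines the corresponding fibre
of the Jacobian $J$ up to one integer parameter, and it shows that a section of
$J$ can be close to the origin of this fibre only if it has a large denominator.
In Section \ref{S2} we use a conic bundle to write $J$ as a family of binary
quartics, and bound these denominators in terms of the eight singular conics.
In Section \ref{S3} the bounds become inequalities between twelve points of
hyperbolic space and of its boundary. In Section \ref{S4} we approximate these
points by a tree and show, one edge at a time, that this tree has a core of
bounded length.

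The argument belongs to the circle of ideas of Runge's method, cf.\
\cite{BP,Lev}: it uses in an essential way that $\Q$ has only one archimedean
place.

All constants implied by $O(1)$, $\ll$ and $\asymp$ are absolute.

\section{The elliptic fibration over $\Z$}\label{S1}

From now on $Y$ satisfies the assumptions of Theorem \ref{T0.1}. For a prime
$p$ we write $k=\bar\F_p$ and $W=W(k)$.

\subsection{The Picard scheme}\label{S1.1}

\begin{Lem}\label{L1.1}
For every $p$ one has $H^1(\cY_k,\OO)=H^2(\cY_k,\OO)=0$. The Galois action on
$\Pic(Y_{\bar\Q})$ is trivial.
\end{Lem}

\begin{proof}
By \eqref{E0.1} all fibres of $\cY$ have $b_1=0$ and $\chi(\OO)=1$. So
$G=\Pic^{\tau}_{\cY/\Z}$ is finite over $\Z$, and the two cohomology groups
have the same dimension $h$. By deformation theory the completed local rings
of $G_W$ at closed points have the form $W[[x_1,\dots,x_h]]/(g_1,\dots,g_h)$.
They are Artinian modulo $p$, so $g_1,\dots,g_h,p$ is a regular sequence and
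$G$ is flat. (This argument is well known for Enriques surfaces.) We show that
the $p$-primary part of $G$ is \'etale at $p$.

Let $p\geqslant 5$. The Galois module $G[p](\bar\Q)$ consists of the vectors
with sum zero in $\F_p^S$, where $S$ is the set of fibres of $Y_{\bar\Q}$ of
multiplicity divisible by $p$. Hence the set of characters of tame inertia at
$p$ which occur in it is stable under inversion. By \cite{Ray} each of them is
a product of fundamental characters with exponents 0 and 1. For $p\geqslant5$
a non-trivial character and its inverse cannot both have this form. So, again
by \cite{Ray}, all Jordan--H\"older factors over $W$ are $\Z/p$.

Let $p=2$ or $3$. Every finite flat commutative group scheme of $p$-power order
over $\Z$ is an extension of a constant group by a diagonalizable one
\cite{Ab1,Fo1}. Since $H^2_{et}(\operatorname{Spec}\Z,\Z/p)=0$, a subgroup
$\mu_p\subset G$ would give a geometrically connected \'etale cover of $\cY$ of
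degree $p$. This cover would have $\chi(\OO)=p$, contrary to \eqref{E0.1}.

Thus $G$ is \'etale, and so $h=0$. Then $\Pic_{\cY/\Z}$ is a disjoint union of
finite \'etale schemes, and it is constant by Minkowski's theorem.
\end{proof}

\subsection{The fibration and its Jacobian}\label{S1.2}

\begin{Prop}\label{P1.2}
The elliptic fibration of $Y$ extends to a flat morphism
$f:\cY\to\PP^1_{\Z}$ with $R^1f_*\OO\simeq\OO(-1)$. There are two or three
pairwise disjoint $\Z$-points of $\PP^1_{\Z}$ whose preimages have the form
$m_i\cF_i$, and in every characteristic the multiple fibres are exactly these,
with multiplicities $m_i$. The bundle $\OO(\cF_i)|_{\cF_i}$ has exact order
$m_i$ in every characteristic.
\end{Prop}

\begin{proof}
The surface $\cY_k$ has Kodaira dimension 1 by \cite[\S9]{KU}, and it is minimal
because $K^2=0$. So it has a genus one fibration. Since $H^1(\cY_k,\OO)=0$, the
base is $\PP^1$ and the first direct image of $\OO$ has no torsion. By
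\cite{BM} all multiple fibres $m_iF_i$ are tame, which means that
$\OO(F_i)|_{F_i}$ has order $m_i$, and
$$K\sim-\Phi+\sum_i(m_i-1)F_i,$$
where $\Phi$ is a fibre. In particular, there are at least two multiple fibres.

By Lemma \ref{L1.1} line bundles lift uniquely from $\cY_k$ to $\cY_W$. We have
$h^0(F_i)=\chi(F_i)=1$ and $h^2(F_i)=0$, so $h^1(F_i)=0$ and $F_i$ lifts to a
relative divisor $\cF_i$. The divisors $m_i\cF_i$ are disjoint and linearly
equivalent. Two of them span a pencil, which gives a flat morphism
$\cY_W\to\PP^1_W$ lifting the fibration, and each $m_i\cF_i$ is the preimage of
a $W$-point. The formula for $K$ lifts as well. Comparing it with the canonical
bundle formula in characteristic 0, we see that the generic fibre has no other
multiple fibres and no larger multiplicities. All fibres have $h^1(\OO)=1$, so
the first direct image of $\OO$ is invertible. Its degree is $-\chi(\OO)=-1$.

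It follows that $\operatorname{Proj}\bigoplus_nH^0(\cY,nK)$ is a smooth curve
of genus 0 over $\Z$, that is $\PP^1_{\Z}$, and that $f$ exists. The multiple
fibres lie over a finite \'etale subscheme of $\PP^1_{\Z}$. It is a disjoint
union of $\Z$-points, and there are at most $|\PP^1(\F_2)|=3$ of them.
\end{proof}

Let $s,t$ be coordinates on $\PP^1_{\Z}$, and identify
$\cL=(R^1f_*\OO)^{\vee}$ with $\OO(1)$. Let $J\to\PP^1_{\Q}$ be the Jacobian
fibration of $Y$. We use the following standard facts, cf.\
\cite[Ch.~4]{CDL}. The surface $J$ is a rational elliptic surface with Hodge
bundle $\cL_{\Q}$. Its fibres have the same Kodaira types as those of $Y$, with
the multiplicities removed. In particular they are irreducible, and they are
smooth or nodal under the multiple fibres of $Y$. Every section of $J_{\bar\Q}$
is represented by a line bundle on $Y_{\bar\Q}$ of degree 0 on the fibres. By
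Lemma \ref{L1.1}, all sections are therefore defined over $\Q$.

Write the minimal Weierstrass equation of $J$ as
$$\wp'^{\,2}=4\wp^3-\frac{c_4(s,t)}{12}\,\wp-\frac{c_6(s,t)}{216},$$
where $c_4$ and $c_6$ are the invariants of $J$ viewed as sections of
$\cL_{\Q}^4$ and $\cL_{\Q}^6$.

\begin{Lem}\label{L1.3}
The forms $c_4$ and $c_6$ have integer coefficients.
\end{Lem}

\begin{proof}
Let $R$ be the local ring of $\PP^1_{\Z}$ at the generic point of
$\PP^1_{\F_p}$. The closed fibre of $\cY_R$ is a geometrically integral curve
of arithmetic genus one. After an \'etale extension of $R$ there is a section
through its smooth locus, and $\cY_R$ becomes a Weierstrass cubic. Its Hodge
bundle is $\cL$ and its invariants are $c_4$ and $c_6$. So these forms are
$p$-integral.
\end{proof}

\subsection{The multiple fibres}\label{S1.3}

Fix a multiple fibre $m\cF$, lying over a primitive vector $(s_0,t_0)\in\Z^2$.
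Put $F=\cF_{\Q}$, and let $J_F$ be the fibre of $J$ at $(s_0,t_0)$. The group
$A=\Pic^0(F)$ is the smooth locus of a smooth or nodal Weierstrass cubic. The
bundle $N=\OO(\cF)|_{\cF}$ defines a point $P\in A(\Q)$ of order $m$. The
surjection $H^1(m\cF,\OO)\to H^1(\cF,\OO)$ is an isomorphism, since its source
is $\Z$ and its target has rank one. So the generator of $\cL$ at $(s_0,t_0)$
gives an invariant differential $\omega$ on $A$ which is dual to a generator of
$H^1(\cF,\OO)$.

\begin{Lem}\label{L1.4}
There is an isogeny $\psi$ from $A$ onto the smooth locus of $J_F$, with kernel
$\langle P\rangle$ and $\psi^*(d\wp/\wp')=\pm\omega$. Every section of $J$ meets
$J_F$ in a point of $\psi(A(\Q))$.
\end{Lem}

\begin{proof}
Adjoin an $m$-th root of a local parameter at $(s_0:t_0)$ and let
$\widetilde Y$ be the normalized pull-back of $Y$. Near $F$ it is an \'etale
cover of $Y$. Its central fibre $\widetilde F$ is the connected cyclic cover of
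$F$ defined by $N$, and it is semi-stable. The identity component of a
semi-abelian N\'eron model commutes with base change, so
$\Pic^0(\widetilde F)$ is the smooth locus of $J_F$.

Let $\psi$ be the pull-back of line bundles. Its kernel is generated by $N$.
Its tangent map $H^1(F,\OO)\to H^1(\widetilde F,\OO)$ is the fibre of the base
change map for $R^1f_*\OO$, which gives the statement on differentials. If a
section of $J$ is represented by a line bundle $M$ on $Y_{\bar\Q}$, then its
value is $\psi(M|_F)$, and $M|_F\in A(\Q)$ by Lemma \ref{L1.1}.
\end{proof}

\begin{Prop}\label{P1.5}
One has $m=2$ or $m=3$. With $P=(0,0)$, and up to the sign of $\omega$:

{\rm a)} if $m=2$ then $A$ is given by $y^2=4x^3+bx^2+4\epsilon x$ and
$\omega=dx/y$, where $b\in\Z$ and $\epsilon=\pm1$;

{\rm b)} if $m=3$ then $A$ is given by $y^2+axy+y=x^3$ and
$\omega=dx/(2y+ax+1)$, where $a\in\Z$.
\end{Prop}

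\begin{proof}
Fix $p$. The curve $\cF_k$ is an indecomposable curve of canonical type. So it
has $h^0(\OO)=1$, trivial dualizing sheaf and a component of multiplicity one.
Choose a section $e$ of $\cF_W$ through the smooth locus. By duality
$H^1(\cF_k,\OO(ne))=0$ for $n\geqslant1$. The usual choice of functions with
poles of order 2 and 3 along $e$ now gives a morphism $g:\cF_W\to C$ to a
Weierstrass cubic over $W$. It is an isomorphism on generic fibres. It also
induces an isomorphism on $H^1(\OO)$, since both groups are identified with the
normal bundle of $e$. Hence $\omega$ is a unit multiple of the standard
differential of $C$, and the homomorphism of smooth group spaces
$$g^*:C^{sm}=\Pic^0_{C/W}\longrightarrow\Pic_{\cF_W/W}$$
is \'etale. Its image contains the identity component of the closed fibre. The
bundle $N$ has degree 0 on all components, so by Hensel's lemma it lifts to
$C^{sm}(W)$. Thus $P\in C^{sm}(W)$, and by Proposition \ref{P1.2} its reduction
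has order $m$.

Move $P$ to $(0,0)$, so that $C$ is $y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x$ with
differential $\omega$. If $m=2$ then $a_3=0$, and $a_4$ is a unit because $P$
is a smooth point. The numbers $b=a_1^2+4a_2$ and $\epsilon=a_4$ depend only on
$(A,P,\omega)$. So they are rational, and a) follows by varying $p$.

If $m\geqslant3$ then $a_3$ is a unit and we can make $a_4=0$. Now
$a_1,a_2,a_3$ depend only on $(A,P,\omega)$. So they are integers, and we may
assume $a_3=1$. Over any field, $3P=0$ if and only if $a_2=0$. This gives b).

Suppose $m\geqslant4$. Then $a_2=\pm1$. Since $4P=0$ if and only if
$a_1a_2=1$, the integer $a_1a_2-1$ is 0 or $\pm1$. The six resulting equations
define the curves 11a3 (twice), 15a8, 17a4, 37a1 and 43a1 of \cite{Cr}. The last
two have no rational torsion. For the others $A(\Q)$ is cyclic of order 5, 4
and 4. So $A(\Q)=\langle P\rangle$, and by Lemma \ref{L1.4} all sections of $J$
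pass through one point. This is impossible, because a rational elliptic surface
with irreducible fibres has disjoint sections.
\end{proof}

\subsection{Denominators}\label{S1.4}

V\'elu's formulas give $\psi$ and the equation of $J_F$. Put $\gamma=b$ if
$m=2$ and $\gamma=a^2$ if $m=3$, and use the coordinate $\xi=\wp-\gamma/12$ on
$J_F$. Then
\begin{align*}
m=2:&\quad \xi=x+\frac{\epsilon}{x},&
\wp'^{\,2}&=(4\xi+b)(\xi^2-4\epsilon);\\
m=3:&\quad \xi=x+\frac ax+\frac1{x^2},&
\wp'^{\,2}&=4\xi^3+a^2\xi^2-18a\xi-4a^3-27 .
\end{align*}
The curve $J_F$ is nodal only if $(b,\epsilon)=(\pm8,1)$ or $a=3$. In these
cases put $\zeta=\xi+b/4$, resp.\ $\zeta=\xi+3$. The equation becomes
$\wp'^{\,2}=\zeta^2(4\zeta+c)$ with $c=-2b$, resp.\ $c=-27$.

Set $\rho=1$ if $m=2$ and $\rho=\max(1,|a|)^{1/2}$ if $m=3$. Denote by $\den$
the denominator of a rational number.

\begin{Lem}\label{L1.6}
For every non-zero point of $\psi(A(\Q))$,
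$$\max(\rho,|\xi|)\leqslant3\den(\xi)^{1/(m-1)}.$$
If $J_F$ is nodal then also
$\max(|\zeta|,|\zeta|^{-1})\ll\den(\xi)^{1/(m-1)}$.
\end{Lem}

\begin{proof}
Let $m=2$ and write $x=u/v$ in lowest terms. Then $\den(\xi)=|uv|$ and
$|\xi|\leqslant2|uv|$. In the nodal case $\zeta$ is a non-zero rational number
with the same denominator as $\xi$.

Let $m=3$. The polynomial $x^3-\xi x^2+ax+1$ has three rational roots $x_i$,
the abscissae of the three preimages of our point. They are units at all primes
not dividing $\den(\xi)$. If $v_p(\xi)=-n<0$, the Newton polygon shows that
their valuations are $n/2$, $n/2$ and $-n$. Hence
$|x_i|\leqslant\den(\xi)^{1/2}$ and $|x_i|^{-1}\leqslant\den(\xi)$. Now use
$\xi=\sum x_i$ and $a=-\sum x_i^{-1}$. In the nodal case every smooth real
point has $\zeta\geqslant27/4$.
\end{proof}

\section{The family of binary quartics}\label{S2}

Choose the coordinates $s,t$ so that $(1,0)$ and $(0,1)$ carry multiple fibres.
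The objects attached to these two fibres in Section \ref{S1} will get the index
$\nu=0$, resp.\ $\nu=1$. For vectors $u=(X,Z)$ and $v=(X',Z')$ put
$[u,v]=XZ'-X'Z$.

\subsection{The conic bundle}\label{S2.1}

For a binary quartic $q=\sum_i\alpha_iX^{4-i}Z^i$ put
\begin{align*}
c_4(q)&=12\alpha_0\alpha_4-3\alpha_1\alpha_3+\alpha_2^2,\\
2c_6(q)&=72\alpha_0\alpha_2\alpha_4+9\alpha_1\alpha_2\alpha_3
-27\alpha_0\alpha_3^2-27\alpha_1^2\alpha_4-2\alpha_2^3 .
\end{align*}
These are the invariants of the Jacobian of the curve $y^2=q$. Let $g(u,v)$ be
the coefficient of $x^2z^2$ in $q(xu+zv)$. By a classical formula
\cite[\S20.6]{WW}, the differences between a point of this curve over $u$ and a
point over $v$ have the $\wp$-coordinates
\begin{equation}\label{E2.1}
\wp_{\pm}(u,v)=\frac{g(u,v)\pm6\sqrt{q(u)q(v)}}{12\,[u,v]^2}.
\end{equation}

The surface $J$ has no $(-2)$-curves and all its sections are rational. So it
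is the blow-up of $\PP^2_{\Q}$ in nine distinct rational points, no three of
them collinear. The lines through one of these points form a conic bundle
$J\to\PP^1$ with eight singular fibres, each of which is the union of two
sections. Together with the elliptic fibration it presents $J$ as a double
cover of $\PP^1\times\PP^1$,
$$y^2=q,\qquad q=q_0(X,Z)\,s^2+r(X,Z)\,st+q_1(X,Z)\,t^2,$$
where $q_0,r,q_1$ are rational binary quartics. The singular conics lie over
the roots of the octic
$$D=r^2-4q_0q_1 .$$
Thus \emph{$D$ has eight distinct rational roots}.

We have $c_4(q)=\theta^4c_4$ and $c_6(q)=\theta^6c_6$ for some
$\theta\in\Q(t/s)$. The function $\theta$ has no poles, because the equation of
$J$ is minimal. So it is constant, and after dividing $q$ by $\theta^2$ we can
assume that $c_4(q)=c_4$ and $c_6(q)=c_6$.

Let $u_1,\dots,u_8$ be vectors representing the roots of $D$. For $i\ne j$,
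formula \eqref{E2.1} applied to $q_\nu$ gives two rational numbers
$$\xi^{\nu}_{ij,\pm}=\wp_{\pm}(u_i,u_j)-\gamma_\nu/12 .$$
They are the coordinates of non-zero values of sections of $J$. By Lemma
\ref{L1.4}, Lemma \ref{L1.6} applies to them.

\subsection{Normalization of the roots}\label{S2.2}

\begin{Lem}\label{L2.1}
There are absolute constants $C_p\geqslant1$, equal to $1$ for almost all $p$,
with the following property. For every prime $p$ there is a basis of
$\bar\Q_p^2$ of determinant $1$ in which all coefficients of $q_0,r,q_1$ have
absolute value at most $C_p$.
\end{Lem}

\begin{proof}
Let $\SL_2$ act on forms of bidegree $(2,4)$ through the variables $X,Z$.
Suppose that a non-zero complex form has $c_4=c_6=0$ identically in $s,t$. Then
it has a triple root over $\CC(t/s)$, so it is divisible by the cube of a
polynomial which is linear in $X,Z$. For reasons of degree this polynomial does
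not involve $s,t$, and the form is unstable. By Hilbert's theorem the ring of
invariants over $\Q$ is therefore finite over the subring generated by the
coefficients of $c_4$ and $c_6$.

Let $I_1,\dots,I_n$ be homogeneous generators of the ring of invariants over
$\Z$. The above and Lemma \ref{L1.3} give
$|I_i(q)|_p^{1/\deg I_i}\leqslant C_p$, with constants as required. By the
semi-stable reduction theorem of invariant theory \cite{Ses,Bur}, there is a
basis of determinant 1 in which $q=\beta q'$, where $\beta\in\bar\Q_p$ and $q'$
is integral with semi-stable reduction. Some $I_i(q')$ is then a unit, so
$|\beta|_p\leqslant C_p$.
\end{proof}

\begin{Prop}\label{P2.2}
The vectors $u_j\in\mathbb R^2$ can be chosen so that

{\rm a)} $D(v)=\delta\prod_j[v,u_j]$ with $|\delta|\gg1$;

{\rm b)} $\den(\xi^{\nu}_{ij,+})\den(\xi^{\nu}_{ij,-})\ll[u_i,u_j]^2$ for all
$i\ne j$ and $\nu=0,1$.
\end{Prop}

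\begin{proof}
Start with rational vectors $u_j$. Let $\|\cdot\|_p$ be the maximum norm in the
basis of Lemma \ref{L2.1}; for almost all $p$ we take the standard basis. By
Gauss's lemma
$$|\delta|_p\prod_j\|u_j\|_p\leqslant C_p^2 .$$

The form $g(u,v)^2-36q_\nu(u)q_\nu(v)$ is symmetric and vanishes for $u=v$, so
it is divisible by $[u,v]^2$. Hence the coefficients of
$144[u,v]^2(T-\wp_+)(T-\wp_-)$ are polynomials over $\Z$, of bidegree $(2,2)$ in
$(u,v)$ and of degree at most 2 in $q_\nu$. Gauss's lemma now gives
$$\bigl|144[u_i,u_j]^2\bigr|_p\max(1,|\wp_+|_p)\max(1,|\wp_-|_p)
\leqslant C_p^2\,\|u_i\|_p^2\,\|u_j\|_p^2 .$$
Multiply each of these inequalities over all $p$, use the product formula, and
replace $u_j$ by $\bigl(\prod_p\|u_j\|_p\bigr)u_j$. Since
$\den(\xi)\leqslant12\den(\wp)$, we obtain a) and b).
\end{proof}

\section{Estimates at the infinite place}\label{S3}

Let $\HH$ be the space of Hermitian norms $\|\cdot\|_z$ on $\CC^2$ of
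determinant 1. This is hyperbolic 3-space. Its boundary is $\PP^1(\CC)$, and its
metric $d$ satisfies $\|v\|_z\leqslant e^{d(z,z')/2}\|v\|_{z'}$. For $v\ne0$ the
function $z\mapsto2\log\|v\|_z$ is a Busemann function of the boundary point
defined by $v$. The Gromov product of two boundary points is
$$\langle u,v\rangle_z=\log\frac{\|u\|_z\|v\|_z}{|[u,v]|}\geqslant0 .$$
The norm $\|\cdot\|_z$ of a binary form is its maximum modulus on the unit
sphere.

\subsection{The points attached to a multiple fibre}\label{S3.1}

\begin{Prop}\label{P3.1}
For $\nu=0,1$ there are points $z_\nu^+,z_\nu^-\in\HH$ such that

{\rm a)} for all $z\in\HH$,
$$\log\|q_\nu\|_z\leqslant\log\rho_\nu+d(z,z_\nu^+)+d(z,z_\nu^-)+O(1);$$

{\rm b)} for all $i\ne j$ and both signs,
$$\log|[u_i,u_j]|\geqslant
2\log\rho_\nu+(m_\nu-1)\langle u_i,u_j\rangle_{z_\nu^{\pm}}-O(1).$$
\end{Prop}

\begin{proof}
We omit the index $\nu$ on all symbols except $q_\nu$, and write $\xi_\pm$ for
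$\xi^{\nu}_{ij,\pm}$. Below we choose a basis of $\CC^2$ of determinant 1 which
does not depend on $i,j$. In this basis let $u_i=(X,Z)$ and $u_j=(X',Z')$, and
put
$$U=\frac{XX'}{[u_i,u_j]},\qquad V=\frac{ZZ'}{[u_i,u_j]},\qquad
T=\frac{XZ'+X'Z}{[u_i,u_j]}.$$
Then $T^2=1+4UV$. If $z$ is the norm with square $\tau|X|^2+\tau^{-1}|Z|^2$,
then
\begin{equation}\label{E3.1}
e^{2\langle u_i,u_j\rangle_z}\leqslant\tau^2|U|^2+\tau^{-2}|V|^2+2|UV|+1 .
\end{equation}

\emph{Suppose that $J_F$ is smooth.} Let $-\beta/6$ be a root of largest
absolute value of the Weierstrass cubic in $\wp$, and let $\alpha$ be the
difference of the two other roots. So $|\beta|\geqslant3|\alpha|>0$. We claim
that
$$\beta=\gamma+O(1),\qquad|\alpha|\asymp\rho .$$
Since $a$ and $b$ are integers, it is enough to check this when they are large.
In the coordinate $\xi$ the roots are $-b/4$ and $\pm2\sqrt\epsilon$ if $m=2$,
and they are $-a^2/4+O(1)$ and $\pm2\sqrt a+O(1)$ if $m=3$. The claim follows.

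Quartics with distinct roots and equal invariants are
$\SL_2(\CC)$-equivalent. So in a suitable basis
$$q_\nu=\alpha(X^4+Z^4)+\beta X^2Z^2
=\alpha(\theta X^2+\theta^{-1}Z^2)(\theta^{-1}X^2+\theta Z^2),$$
where $\theta^2+\theta^{-2}=\beta/\alpha$ and $|\theta|\geqslant1$. Let
$z^{\pm}$ be the norms with $\tau=|\theta|^{\pm1}$. The two quadratic factors
have norm at most 1 at $z^+$ and $z^-$ respectively, and this gives a).

Put $M=\max(\rho,|\xi_+|)\max(\rho,|\xi_-|)$ and
$\eta_{\pm}=\wp_\pm-\beta/12=\xi_\pm+O(1)$. Formula \eqref{E2.1} gives
\begin{align*}
\eta_++\eta_-&=\alpha(U^2+V^2)+\beta UV,\\
-4\eta_+\eta_-&=\alpha\beta(U^2+V^2)+\alpha^2(1+4UV).
\end{align*}
Therefore both $\alpha(U^2+V^2)+\beta UV$ and $\beta(U^2+V^2)+4\alpha UV$ are
$\ll M/\rho$. As $|\beta|\geqslant3|\alpha|$, we can solve for $U^2+V^2$ and
$UV$, and we get $|U|^2,|V|^2\ll M/(\rho|\beta|)$. Since
$|\theta|^2\ll|\beta|/\rho$ and $M\geqslant\rho^2$, inequality \eqref{E3.1}
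yields
\begin{equation}\label{E3.2}
\rho^2e^{2\langle u_i,u_j\rangle_{z^\pm}}\ll M .
\end{equation}

\emph{Suppose that $J_F$ is nodal.} Then $\rho\asymp1$ and $q_\nu$ has exactly
one double root. In a suitable basis $q_\nu=4X^3Z+cX^2Z^2$, with $c$ as in
Subsection \ref{S1.4}. Let $z^+=z^-$ be the norm with $\tau=1$. Then a) is
clear. Formula \eqref{E2.1} gives
$$\zeta_+\zeta_-=U^2,\qquad\zeta_++\zeta_-=U(2T+cV).$$
This time put $M=\prod_{\pm}\max(|\zeta_\pm|,|\zeta_\pm|^{-1})$. Then
$|U|^2\leqslant M$ and $|2T+cV|^2\leqslant4M$. Together with $T^2=1+4UV$ this
implies $|V|^2\ll M$, so \eqref{E3.2} holds again.

In both cases $M\ll|[u_i,u_j]|^{2/(m-1)}$ by Lemma \ref{L1.6} and Proposition
\ref{P2.2}. Now b) follows from \eqref{E3.2}, because $\rho=1$ when $m=2$.
\end{proof}

\subsection{The size of the octic}\label{S3.2}

We have no direct bound for the middle quartic $r$. The following lemma takes
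the place of such a bound.

\begin{Lem}\label{L3.2}
For every $C$ there is a $C'$ with the following property. If $z\in\HH$, and
for some $j$ one has $\langle u_i,u_j\rangle_z\leqslant C$ for all $i\ne j$,
then
$$\|D\|_z\leqslant C'\|q_0\|_z\|q_1\|_z .$$
\end{Lem}

\begin{proof}
We prove this for arbitrary complex quartics $q_0,r,q_1$ with $D\neq0$. Using
$\SL_2(\CC)$ and scalars, we can assume that $z$ is the standard norm and
$\|D\|_z=1$. If the statement fails, there is a sequence of such triples with
$q_0q_1\to0$. Then $r$ is bounded, and along a subsequence $D$ converges to a
non-zero square. But the $j$-th root of $D$ stays away from all the others, so
the limit has a simple root. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{T0.1}}\label{S4}

Since $J$ is rational, the Tate--Shafarevich group of its generic fibre over
$\bar\Q(t/s)$ is trivial. By the theory of Ogg and Shafarevich
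\cite[Ch.~4]{CDL}, the fibration $J_{\bar\Q}$, together with the positions and
multiplicities of the multiple fibres, determines $Y_{\bar\Q}$ up to finitely
many possibilities. By Proposition \ref{P1.5} all multiplicities are 2 or 3.

The fibration $J$ has at least six singular fibres, so its automorphisms act on
the base through a finite group. It is therefore enough to show that each
multiple fibre belongs to a pair of multiple fibres for which $J$, with the two
corresponding points of the base, lies in a fixed finite set of isomorphism
classes. If $Y$ has a triple fibre, we pair it with each of the others and use
Proposition \ref{P4.1}. Otherwise we use Proposition \ref{P4.2}.

\subsection{The case of a triple fibre}\label{S4.1}

\begin{Prop}\label{P4.1}
If $m_1=3$ then the coefficients of $c_4$ and $c_6$ are bounded by an absolute
constant. So by Lemma \ref{L1.3} there are finitely many possibilities for these
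forms.
\end{Prop}

\begin{proof}
Put $(z_1,z_2,z_3,z_4)=(z_0^+,z_0^-,z_1^+,z_1^-)$ and
$$H(z)=\sum_{j=1}^8\log\|u_j\|_z .$$
The norm of a product of eight linear forms is $\asymp$ the product of their
norms. So $H(z)\leqslant\log\|D\|_z+O(1)$ by Proposition \ref{P2.2} a).

\emph{The tree.} Consider the union of the geodesics which join $z_1$ to
$z_2,z_3,z_4$ and to the eight boundary points $u_j$. By Gromov's approximation
theorem \cite[Ch.~2, \S2]{GH}, it maps onto a metric tree $\cT$ in such a way
that all distances change by $O(1)$. Gromov products and Busemann functions
then also change by $O(1)$. We use the same letter for a point of $\cT$ and for
a chosen preimage in $\HH$.

The tree $\cT$ is spanned by the four points $z_k$ and by eight ends. Let $y_j$
be the point where the ray coming from the $j$-th end first meets the subtree
spanned by the $z_k$ and the other seven ends. Removing the eight open rays
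beyond the points $y_j$ leaves a compact tree $\cT_0$. We subdivide it at all
points $z_k$ and $y_j$.

For an edge $e$ of $\cT_0$, denote by $|e|$ its length and by $n_k=n_k(e)$ the
number of ends which $e$ separates from $z_k$. The edge $e$ lies on exactly
$n_k$ of the eight paths from $z_k$ to the points $y_j$. When we cross $e$
moving away from $z_k$, the tree analogue of $\log\|u_j\|$ decreases by $|e|/2$
for $n_k$ values of $j$ and increases by $|e|/2$ for the others. So the tree
analogue of $H$ changes by $(4-n_k)|e|$. Put $\bar H=\frac18\sum_jH(y_j)$. Then
for each $k$,
\begin{align}
\bar H&=H(z_k)+\sum_e\frac{n_k(4-n_k)}8\,|e|+O(1),\label{E4.1}\\
\frac18\sum_jd(z_k,y_j)&=\sum_e\frac{n_k}8\,|e|+O(1).\label{E4.2}
\end{align}

\emph{An upper bound.} The point $y_j$ lies on the line joining the $j$-th end
to any other end. So Lemma \ref{L3.2} applies at $y_j$ with an absolute constant
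$C$. Combining it with Proposition \ref{P3.1} a) and \eqref{E4.2}, we get
\begin{equation}\label{E4.3}
\bar H\leqslant\log\rho_0+\log\rho_1+\sum_{k=1}^4\sum_e\frac{n_k}8\,|e|+O(1).
\end{equation}

\emph{A lower bound.} Embed $\cT$ in the plane and number its ends cyclically
by $j\in\Z/8$. The ends on one side of an edge then form a cyclic interval. An
interval with $n$ elements contains $w(n)$ pairs of the form $\{j,j+1\}$, where
$$w(0)=0,\qquad w(n)=n-1\quad(1\leqslant n\leqslant7),\qquad w(8)=8 .$$
Up to $O(1)$, the product $\langle u_j,u_{j+1}\rangle_{z_k}$ is the total length
of the edges which separate both ends from $z_k$. Hence
$$\sum_j\langle u_j,u_{j+1}\rangle_{z_k}=\sum_ew(n_k)|e|+O(1).$$
On the other hand,
$$2H(z_k)=\sum_j\Bigl(\log|[u_j,u_{j+1}]|+\langle u_j,u_{j+1}\rangle_{z_k}\Bigr).$$
Since $m_0\geqslant2$ and $m_1=3$, Proposition \ref{P3.1} b) gives
\begin{equation}\label{E4.4}
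\begin{aligned}
H(z_k)&\geqslant8\log\rho_0+\sum_ew(n_k)|e|-O(1),&&k=1,2,\\
H(z_k)&\geqslant8\log\rho_1+\frac32\sum_ew(n_k)|e|-O(1),&&k=3,4.
\end{aligned}
\end{equation}

\emph{Comparison.} Substitute \eqref{E4.4} into \eqref{E4.1}, add the four
resulting inequalities with the weights $\frac13,\frac13,\frac16,\frac16$, and
compare with \eqref{E4.3}. We obtain
\begin{equation}\label{E4.5}
\frac{13}3\log\rho_0+\frac53\log\rho_1+\frac1{48}\sum_e\sigma(e)|e|
\leqslant O(1),
\end{equation}
where $\sigma(e)=\sigma_0(n_1)+\sigma_0(n_2)+\sigma_1(n_3)+\sigma_1(n_4)$ and
$$\sigma_0(n)=16w(n)+2n(4-n)-6n,\qquad\sigma_1(n)=12w(n)+n(4-n)-6n.$$
These functions take the following values:
$$\begin{array}{c|rrrrrrrrr}
n&0&1&2&3&4&5&6&7&8\\ \hline
\sigma_0(n)&0&0&12&20&24&24&20&12&16\\
\sigma_1(n)&0&-3&4&9&12&13&12&9&16
\end{array}$$
Suppose that $e$ divides the ends into groups of $n$ and $8-n$ elements, where
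$n\leqslant4$. Each $n_k$ equals $n$ or $8-n$.

$\bullet$ If $n\geqslant2$ then all four terms of $\sigma(e)$ are at least 4.

$\bullet$ If $n=1$ then some $z_k$ lies on the side of the single end, since
otherwise $e$ would belong to one of the removed rays. So some $n_k$ equals 7,
and $\sigma(e)\geqslant\min(12-6,\,9-3)=6$.

$\bullet$ If $n=0$ then some $z_k$ lies on the side without ends, so
$\sigma(e)\geqslant16$.

Thus $\sigma(e)\geqslant6$ for every edge. Since $\rho_\nu\geqslant1$,
inequality \eqref{E4.5} shows that $\rho_0$, $\rho_1$ and the total length of
$\cT_0$ are bounded.

By Proposition \ref{P3.1} a), the forms $q_0$ and $q_1$ now have bounded norm at
the point $y_1$. By Lemma \ref{L3.2} the same holds for $D$, and hence for $r$.
The coefficients of $c_4$ and $c_6$ are $\SL_2$-invariant polynomials in
$q_0,r,q_1$, so they are bounded.
\end{proof}

\subsection{The case of two double fibres}\label{S4.2}

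Here $Y$ has an \'etale double cover, and a known finiteness theorem applies.

\begin{Prop}\label{P4.2}
If $m_0=m_1=2$ then there are only finitely many possibilities, up to
isomorphism over $\bar\Q$, for $J$ together with the points $(1:0)$ and $(0:1)$.
\end{Prop}

\begin{proof}
The function $t/s$ has divisor $2(\cF_0-\cF_1)$ on $\cY$. So the double cover
$\widetilde Y$ of $Y$ given by $\tau^2=t/s$ extends to an \'etale cover of $\cY$
over $\Z[1/2]$. Let $S$ be the Jacobian of $\widetilde Y$ over the $\tau$-line.
It is the minimal resolution of the pull-back of $J$. The two branch fibres are
semi-stable, so $S$ is a K3 surface.

All fibres of $S$ are irreducible, except that those over $\tau=0,\infty$ may
have type $I_2$. So the Galois group fixes the classes of the zero section and
of all fibre components. Their orthogonal complement in
$H^2_{et}(S_{\bar\Q},\Q_2)$ is the parabolic cohomology of the local system
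formed by the $H^1$ of the smooth fibres, and it is also a subquotient of
$H^2_{et}(\widetilde Y_{\bar\Q},\Q_2)$. Therefore $H^2_{et}(S_{\bar\Q},\Q_2)$ is
unramified outside 2.

By Takamatsu's theorem \cite{Tak}, only finitely many K3 surfaces over $\Q$
have this property. By Sterk's theorem \cite{St}, each of them has finitely many
elliptic fibrations up to automorphisms. Finally, $J$ is birational to the
quotient of $S$ by an involution which preserves the fibration and the zero
section, and the two marked points are the images of its fixed points on the
base. There are finitely many such involutions, because $S$ has at least three
singular fibres.
\end{proof}

Theorem \ref{T0.1} is proved.

\end{document}
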